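\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oc}{\mathbin{\overline{\circ}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Secondary Hochschild Cochains as Ordinary Cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the secondary Hochschild complex of a $B$-algebra $A$ is a subcomplex of the usual Hochschild complex of a twisted monoid algebra. This gives a short proof of Staic's theorem on deformations of $B$-algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Gerstenhaber showed in \cite{g2} that the linear term of a deformed associative product is a Hochschild $2$-cocycle, and that the obstruction to continuing a deformation is a $3$-cocycle. Staic \cite{sta} extended this result to an algebra $A$ over a commutative algebra $B$, allowing the action of $B$ to vary together with the product. The object that gets deformed is now a family of products indexed by $B$. The relevant cohomology is the secondary cohomology, whose cochains are functions of triangular tensor matrices.

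Part of that theorem is a comparison of coefficients. The rest consists of two facts: the secondary coboundary squares to zero, and the obstruction is a cocycle. In \cite{sta} the first is read off from the way rows and columns are merged, and the second is left to the standard arguments. The tools for those arguments were supplied by Staic and Stancu \cite{ss}, who verify on tensor matrices the axioms of a pre-Lie system, and then obtain Gerstenhaber's formula for the coboundary of a composition (see \cite{das} for deformations in an arbitrary operad with multiplication). Simplicial descriptions of the complex can be found in \cite{cs} and \cite{lss}.

In this paper we replace these verifications with one observation. There is a monoid $S$ with a bimultiplicative pairing such that the entries above the diagonal of any tensor matrix can be written as $b_{i,j}=\langle s_i,s_j\rangle$. Merging two rows and two columns then amounts to multiplying two elements of $S$. As a result, secondary cochains are ordinary cochains on a twisted monoid algebra $E$, and a family of products on $A[[t]]$ is a single product on $E[[t]]$. The obstruction is the leading coefficient of its associator, and it is a cocycle because of the five ways to bracket four letters. We need no simplicial identities, pre-Lie identities or cup products. The only fact taken for granted is that the usual Hochschild coboundary squares to zero.

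Twisting by a bicharacter is an old device. Our use of it is modeled on the Grassmann envelope of a superalgebra and on Scheunert's twist of color algebras \cite{sc}; twisted group algebras also appear as motivation in \cite{sta}. The five-term identity for associators is classical (it is known as the Teichm\"uller identity, see \cite[Chapter II]{sch}), and its use for obstructions is folklore. The comparison of coefficients is the same as in \cite{g2} and \cite{sta}. What we add is the embedding of Section \ref{sec2}, which we have not seen elsewhere.

In the last section, which is not needed for the theorem, we point out that the embedding also accounts for the operations of \cite{ss}.

\section{Preliminaries}

We collect from \cite{h}, \cite{g1} and \cite{sta} the definitions that we need. Throughout, $k$ is a field and tensor products are over $k$.

For an associative $k$-algebra $E$, the Hochschild cochains are the elements of $C^n(E,E)=\mathrm{Hom}_k(E^{\otimes n},E)$. The coboundary
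\begin{align*}
\delta F(x_0,\dots,x_n)={}&x_0F(x_1,\dots,x_n)+\sum_{i=1}^n(-1)^iF(x_0,\dots,x_{i-1}x_i,\dots,x_n)\\
&+(-1)^{n+1}F(x_0,\dots,x_{n-1})x_n
\end{align*}
satisfies $\delta\delta=0$. For $2$-cochains we put
$$(F\oc G)(x,y,z)=F(G(x,y),z)-F(x,G(y,z)).$$

Fix an associative $k$-algebra $A$, a commutative $k$-algebra $B$ with unit, and an algebra morphism $\ep:B\to A$ with central image. The space of secondary $n$-cochains is
$$C^n_\ep=C^n((A,B,\ep);A)=\mathrm{Hom}_k\big(A^{\otimes n}\otimes B^{\otimes \frac{n(n-1)}{2}},A\big).$$
A pure tensor is written as a \emph{tensor matrix}, with the factors from $A$ on the diagonal and those from $B$ above it. Given
$$T=\bigotimes\begin{pmatrix}
a_0&b_{0,1}&\cdots&b_{0,n}\\
&a_1&\cdots&b_{1,n}\\
&&\ddots&\vdots\\
&&&a_n
\end{pmatrix},$$
let $T_0$ be the result of deleting its first row and column, and $T_{n+1}$ the result of deleting its last row and column. For $1\le i\le n$, let $T_i$ be the result of merging the indices $i-1$ and $i$: the new diagonal entry is $\ep(b_{i-1,i})a_{i-1}a_i$, the entries above it are $b_{j,i-1}b_{j,i}$ ($j<i-1$), and those to its right are $b_{i-1,j}b_{i,j}$ ($j>i$). The secondary coboundary of $f\in C^n_\ep$ is
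\begin{align*}
\delta^\ep f(T)={}&\ep(b_{0,1}\cdots b_{0,n})a_0f(T_0)+\sum_{i=1}^n(-1)^if(T_i)\\
&+(-1)^{n+1}\ep(b_{0,n}\cdots b_{n-1,n})f(T_{n+1})a_n.
\end{align*}
We will see below that $\delta^\ep\delta^\ep=0$. The resulting cohomology is $H^n((A,B,\ep);A)$.

We write $f(a,b;\alpha)$ for the value of a $2$-cochain. For $n=2$ we abbreviate $(b_{0,1},b_{0,2},b_{1,2})$ to $(\alpha,\beta,\gamma)$, and for $f,g\in C^2_\ep$ we define $f\oc g\in C^3_\ep$ by
$$(f\oc g)(T)=f\big(g(a_0,a_1;\alpha),a_2;\beta\gamma\big)-f\big(a_0,g(a_1,a_2;\gamma);\alpha\beta\big).$$
Take $c_0(a,b;\alpha)=\ep(\alpha)ab$. Directly from the definitions,
\begin{equation}\label{c0}
c_0\oc c_0=0,\qquad c_0\oc f+f\oc c_0=-\delta^\ep f\quad (f\in C^2_\ep).
\end{equation}

\section{A Twisted Monoid Algebra}\label{sec2}

\subsection{Motivation}
A family of products $\{m_\alpha\}_{\alpha\in B}$ is called \emph{associative} if
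\begin{equation}\label{ass}
m_{\beta\gamma}(m_\alpha\otimes id)=m_{\alpha\beta}(id\otimes m_\gamma)\qquad\text{for all }\alpha,\beta,\gamma\in B.
\end{equation}
Suppose that we attach degrees to the factors, and multiply factors of degrees $s$ and $s'$ using $m_{\langle s,s'\rangle}$, where $\langle\;,\;\rangle$ is bimultiplicative. Then ordinary associativity for the degrees $s_0,s_1,s_2$ is condition (\ref{ass}) for $\alpha=\langle s_0,s_1\rangle$, $\beta=\langle s_0,s_2\rangle$, $\gamma=\langle s_1,s_2\rangle$. So we look for a pairing whose values can be prescribed freely.

\subsection{Secondary Cochains as Ordinary Cochains}
Let $S$ be the set of pairs $(u,P)$, where $u=(u_0,u_1,\dots)$ is a sequence in $B$ and $P$ is a monomial, with coefficient $1$, in commuting variables $X_0,X_1,\dots$. It is a monoid under componentwise multiplication. We define a pairing $S\times S\to B$ by evaluating monomials on sequences:
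$$\langle (u,P),(v,Q)\rangle=Q(u).$$
Since $B$ is commutative, we have
\begin{equation}\label{bi}
\langle ss',s''\rangle=\langle s,s''\rangle\langle s',s''\rangle,\qquad
\langle s,s's''\rangle=\langle s,s'\rangle\langle s,s''\rangle.
\end{equation}

Take $E=A\otimes k[S]=\bigoplus_{s\in S}As$, with the product
$$(as)(a's')=\ep(\langle s,s'\rangle)aa'\,ss'.$$
For elements $x_i=a_is_i$ of $E$, let $T(x_1,\dots,x_n)$ be the tensor matrix with diagonal entries $a_i$ and with $b_{i,j}=\langle s_i,s_j\rangle$ for $i<j$. To $f\in C^n_\ep$ we associate the $k$-linear map $\widehat f:E^{\otimes n}\to E$ given by
$$\widehat f(x_1,\dots,x_n)=f\big(T(x_1,\dots,x_n)\big)\,s_1\cdots s_n.$$
This is well defined, because $S$ is a basis of $k[S]$ and the right side is linear in each $a_i$. Notice that $\widehat{c_0}$ is the product of $E$.

\begin{proposition}\label{emb}
The algebra $E$ is associative, and the linear map $f\mapsto\widehat f$ from $C^n_\ep$ to $C^n(E,E)$ is injective. Moreover,
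$$\widehat{f\oc g}=\widehat f\oc\widehat g\quad(f,g\in C^2_\ep),\qquad \widehat{\delta^\ep f}=\delta\widehat f\quad(f\in C^n_\ep).$$
In particular $\delta^\ep\delta^\ep=0$.
\end{proposition}

\begin{proof}
Given any tensor matrix, let $u$ be a sequence with $u_j=b_{i,j}$ for the entries in its $i$-th row, and put $s_i=(u,X_i)$. Then $\langle s_i,s_j\rangle=b_{i,j}$ for $i<j$. So every tensor matrix is of the form $T(x_1,\dots,x_n)$, and $\widehat f$ determines $f$.

Now take $x_i=a_is_i$, $T=T(x_0,\dots,x_n)$ and $s=s_0\cdots s_n$. For $n=2$, (\ref{bi}) gives $\langle s_0s_1,s_2\rangle=\beta\gamma$ and $\langle s_0,s_1s_2\rangle=\alpha\beta$, hence
\begin{align*}
\widehat f\big(\widehat g(x_0,x_1),x_2\big)&=f\big(g(a_0,a_1;\alpha),a_2;\beta\gamma\big)\,s,\\
\widehat f\big(x_0,\widehat g(x_1,x_2)\big)&=f\big(a_0,g(a_1,a_2;\gamma);\alpha\beta\big)\,s.
\end{align*}
This is the formula for $\oc$. The case $f=g=c_0$ shows that $E$ is associative.

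For any $n$, (\ref{bi}) gives $T(x_0,\dots,x_{i-1}x_i,\dots,x_n)=T_i$, and
\begin{align*}
x_0\widehat f(x_1,\dots,x_n)&=\ep(b_{0,1}\cdots b_{0,n})a_0f(T_0)\,s,\\
\widehat f(x_0,\dots,x_{n-1})x_n&=\ep(b_{0,n}\cdots b_{n-1,n})f(T_{n+1})a_n\,s.
\end{align*}
So $\delta\widehat f$ and $\widehat{\delta^\ep f}$ agree term by term. Finally, $\delta^\ep\delta^\ep f$ is sent to $\delta\delta\widehat f=0$, and so it is zero.
\end{proof}

\section{Deformations of Families of Products}

Given $c_1,c_2,\ldots\in C^2_\ep$, consider the family $\mathcal M=\{m_{\alpha,t}\}_{\alpha\in B}$ of products on $A[[t]]$ obtained by extending to power series the rule
$$m_{\alpha,t}(a\otimes b)=\sum_{r\ge0}c_r(a,b;\alpha)t^r.$$
We use the terminology of \cite{sta}. The family is \emph{associative mod $t^{N}$} if (\ref{ass}) holds mod $t^{N}$. To \emph{extend} a family that is associative mod $t^{n+1}$ means to keep $c_1,\dots,c_n$ and choose the later coefficients anew. An \emph{isomorphism} from $\mathcal M$ to a family $\{m'_{\alpha,t}\}$ is a map $\varphi=id+\varphi_1t+\varphi_2t^2+\cdots$, with $\varphi_i\in C^1_\ep$, such that $\varphi\, m_{\alpha,t}=m'_{\alpha,t}(\varphi\otimes\varphi)$ for all $\alpha\in B$.

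\begin{theorem}[Staic \cite{sta}]
With the notation above, the following hold.

i) $\mathcal M$ is associative mod $t^2$ exactly when $\delta^\ep c_1=0$. In that case the class of $c_1$ in $H^2((A,B,\ep);A)$ depends only on the isomorphism class of $\mathcal M$.

ii) If $\mathcal M$ is associative mod $t^{n+1}$, then
$$\omega_n=c_1\oc c_n+c_2\oc c_{n-1}+\dots+c_n\oc c_1$$
is a $3$-cocycle. Its class in $H^3((A,B,\ep);A)$ vanishes exactly when $\mathcal M$ has an extension that is associative mod $t^{n+2}$.
\end{theorem}

\begin{proof}
By the definition of $\oc$, the coefficient of $t^r$ in the difference of the two sides of (\ref{ass}) is $\Phi_r=\sum_{p+q=r}c_p\oc c_q$. From (\ref{c0}) we get
\begin{equation}\label{phi}
\Phi_0=0,\qquad \Phi_1=-\delta^\ep c_1,\qquad \Phi_{n+1}=\omega_n-\delta^\ep c_{n+1}.
\end{equation}

i) The first statement is contained in (\ref{phi}). If $\varphi$ is an isomorphism to a family with coefficients $c'_r$, then the coefficient of $t$ in $\varphi\, m_{\alpha,t}=m'_{\alpha,t}(\varphi\otimes\varphi)$ is
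$$c_1(a,b;\alpha)+\varphi_1(\ep(\alpha)ab)=c'_1(a,b;\alpha)+\ep(\alpha)a\varphi_1(b)+\ep(\alpha)\varphi_1(a)b,$$
which says that $c_1-c_1'=\delta^\ep\varphi_1$.

ii) We are given $\Phi_0=\dots=\Phi_n=0$, and these equations involve only $c_0,\dots,c_n$. By (\ref{phi}), the required extension exists if and only if $\omega_n$ is a coboundary. It remains to show that $\omega_n$ is always a cocycle.

Consider on $E[[t]]$ the product $x*y=\sum_{r\ge 0}\widehat{c_r}(x,y)t^r$, which reduces mod $t$ to the product of $E$. By Proposition \ref{emb}, its associator on $x,y,z\in E$ is
$$[x,y,z]=(x*y)*z-x*(y*z)=\widehat{\Phi_{n+1}}(x,y,z)\,t^{n+1}+O(t^{n+2}).$$
Every bilinear product satisfies
$$x*[y,z,w]-[x*y,z,w]+[x,y*z,w]-[x,y,z*w]+[x,y,z]*w=0,$$
since each of the five bracketings of $x*y*z*w$ occurs twice, with opposite signs. For $x,y,z,w\in E$, the coefficient of $t^{n+1}$ in this identity is $\delta\widehat{\Phi_{n+1}}(x,y,z,w)=0$. By Proposition \ref{emb} we get $\delta^\ep\Phi_{n+1}=0$, and so $\omega_n=\Phi_{n+1}+\delta^\ep c_{n+1}$ is a cocycle.
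\end{proof}

\begin{remark}
We used the injectivity of $f\mapsto\widehat f$ only on cochains. Nothing is needed about the map induced in cohomology, because the equation $\delta^\ep c_{n+1}=\omega_n$ is solved in the secondary complex itself.
\end{remark}

\begin{remark}
The proof involves no division, so it works in every characteristic, and in fact over any commutative ring $k$.
\end{remark}

\section{Other Operations}

For $f\in C^m_\ep$, $g\in C^n_\ep$ and $0\le i\le m-1$, Staic and Stancu \cite{ss} define a composition $f\circ_ig$ as follows. In a tensor matrix indexed by $1,\dots,m+n-1$, one merges the indices $i+1,\dots,i+n$ by multiplying the corresponding rows and columns, puts on the diagonal the value of $g$ on that block, and applies $f$. Their cup product $f\smile g$ is the product of the values of $f$ and $g$ on two consecutive diagonal blocks and of all the $\ep(b_{p,q})$ with $p\le m<q$. By (\ref{bi}) we have
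\begin{align*}
\widehat{f\circ_ig}\,(x_1,\dots,x_{m+n-1})&=\widehat f\big(x_1,\dots,x_i,\widehat g(x_{i+1},\dots,x_{i+n}),\dots,x_{m+n-1}\big),\\
\widehat{f\smile g}\,(x_1,\dots,x_{m+n})&=\widehat f(x_1,\dots,x_m)\,\widehat g(x_{m+1},\dots,x_{m+n}),
\end{align*}
and the right sides are the usual operations on $C^*(E,E)$. Together with Proposition \ref{emb}, this gives the following.

\begin{proposition}
Any identity in $\delta$, $\circ_i$ and $\smile$ that holds for the Hochschild cochains of every associative algebra also holds for secondary cochains.
\end{proposition}

In particular, the pre-Lie identities and the Leibniz rule for $\smile$, which are checked on tensor matrices in \cite{ss}, follow from their classical versions in \cite{g1}.

\end{document}
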